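\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\title{Short Proofs for Noisy and Greedy $k$-means++}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhattacharya, Eube, R\"oglin and Schmidt proved two theorems on variants of $k$-means++ seeding. We give short, self-contained proofs of both, each in a stronger form.

Greedy $k$-means++ keeps the best of $\ell$ sampled candidates in each iteration. We obtain the lower bound $\Omega(\ell\log k)$ on its expected approximation ratio from one product of probabilities, and for every $\ell$.

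In noisy $k$-means++, an adversary may multiply each sampling probability by a factor between $1-\eps_1$ and $1+\eps_2$. The earlier analyses combine a potential function with the study of an auxiliary sampling game. We replace both by a union bound. This gives the ratio $8\rho^2(2+\ln k)^2$ for all $k$, where $\rho=(1+\eps_2)/(1-\eps_1)$; the original bound was $\mathcal{O}(\rho^3\log^2k)$ for large $k$. The exponent of $\rho$ is now optimal.
\end{abstract}

\section{Introduction}

A standard way to cluster a finite multiset $X\subset\RR^d$ is to look for a set $C$ of $k$ centers with small \emph{cost}
\[
  \Phi(X,C)=\sum_{x\in X}\min_{c\in C}\|x-c\|^2 .
\]
We denote the minimum by $\OPT_k(X)$ and omit braces around single points. In practice, centers are usually found by Lloyd's local search, started from the \emph{$k$-means++} seeding of Arthur and Vassilvitskii~\cite{AV07}. This seeding draws the first center uniformly from $X$. Each later center is drawn by \emph{$D^2$-sampling}: if $C$ is the current center set, then $x$ has probability $\Phi(x,C)/\Phi(X,C)$. After $k$ iterations the expected cost is $\mathcal{O}(\log k)\cdot\OPT_k(X)$, and this is tight~\cite{AV07}.

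Bhattacharya, Eube, R\"oglin and Schmidt~\cite{BERS20} studied two modifications of the sampling rule. As in their proofs, we always measure the cost of the $k$ sampled centers. Upper bounds remain valid after Lloyd's algorithm, while the lower bound, both there and here, concerns the seeding.

The first modification is \emph{greedy $k$-means++}, which was proposed in~\cite{AV07}. Its first center is uniform. In each later iteration it draws $\ell$ independent candidates by $D^2$-sampling and adds one that makes the new cost smallest. Theorem~1 of~\cite{BERS20} is a lower bound of $\Omega(\min\{\ell,k/\log k\}\cdot\log k)$ on its expected approximation ratio, for $k\ge4$. We prove this bound without the minimum.

\begin{restatable}{theorem}{thmGreedy}\label{thm:greedy}
Let $k\ge4$ and $\ell\ge1$. On some input $X$ with $\OPT_k(X)>0$, the expected cost of greedy $k$-means++ is at least $\frac{3}{32}\,\ell\ln k\cdot\OPT_k(X)$.
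\end{restatable}

The instance is the simplex of~\cite{BERS20} with two changes. All vertices get the same multiplicity, which removes the failure event that has to be controlled there. The multiplicity also grows with $\ell$, which removes the case distinctions on $\ell$.

The second modification is \emph{noisy $k$-means++}, with parameters $\eps_1\in[0,1)$ and $\eps_2\ge0$. Throughout the paper we write
\[
  \alpha=1-\eps_1,\qquad \beta=1+\eps_2,\qquad \rho=\beta/\alpha\ge1 .
\]
In every iteration, including the first, let $p$ be the distribution that $k$-means++ would use. An adversary who knows the previous centers picks a distribution $q$ with $\alpha p_x\le q_x\le\beta p_x$ for all $x\in X$, and the next center is drawn from $q$.

\begin{restatable}{theorem}{thmNoisy}\label{thm:noisy}
For every input $X$, every $k\ge1$ and every adversary, the set $T_k$ of centers chosen by noisy $k$-means++ satisfies
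\[
  \E[\Phi(X,T_k)]\le 8\rho^2(2+\ln k)^2\cdot\OPT_k(X).
\]
\end{restatable}

This implies both cases of Theorem~2 of~\cite{BERS20}. That theorem gives the ratio $\mathcal{O}(\rho^3\log^2k)$ if $k/\ln k$ is at least $\max\{18,\,24(\eps_1+\eps_2)\beta/\alpha^2\}$, and $\mathcal{O}(\rho^4\log^2\rho)$ otherwise, where $\log\rho$ has to be read as at least a constant. The first case is immediate. In the second, $\sqrt k\le k/\ln k\le24\rho^2$, so our ratio is $\mathcal{O}(\rho^2(1+\log\rho)^2)$.

The difficulty lies in the optimal clusters that receive no center. Following Dasgupta~\cite{Das13}, the earlier proofs~\cite{BERS20,GOR23,Shah26} charge every iteration that hits an already covered cluster with the current \emph{average} cost of the uncovered ones. Under noise this average can drift upwards, and each of these papers analyzes a separate sampling game to limit the drift.

We charge such an iteration with the \emph{largest final} cost of an uncovered cluster, and we compare this cost with the \emph{total} current cost. The total can only decrease, so an expensive cluster has a good chance of being hit in every remaining iteration, whatever the adversary does. A union bound therefore controls the charge. The total cost then cancels, because it is also the denominator of the probability that the iteration is charged. No potential function, auxiliary game, Chernoff bound or supermartingale is needed.

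\paragraph{Additional related work.}
For $\eps_1=\eps_2<1/2$, Grunau, \"Oz\"udo\u{g}ru and Rozho\v{n}~\cite{GOR23} improved the noisy guarantee to $\mathcal{O}(\log k)$. They keep the reduction of~\cite{BERS20} and analyze the game with three weight classes and a Chernoff bound. The simplest earlier proof that we know is due to Shah~\cite{Shah26}, who obtains $8\rho^4(2+\ln k)$ for $\eps_1=\eps_2$. He shows that a ratio of heavy and light elements in the game is a supermartingale for every weight threshold, integrates over the thresholds, and inserts the result into the potential argument of~\cite{BERS20}.

Theorem~\ref{thm:noisy} is weaker than these two results in $k$, and stronger than Shah's in $\rho$. Section~\ref{sec:log}, which is not needed for either theorem, adds a short single-threshold variant of Shah's argument that gives $\mathcal{O}(\rho^3\log k)$. It does not recover his constant for small noise.

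Several of our ingredients are known. The bound for covered clusters is from~\cite{AV07} and was adapted to noise in~\cite{BERS20}. Charging wasted iterations is the idea of~\cite{Das13}. A union bound over large elements already occurs inside the game of~\cite{BERS20}. Our contribution is the observation that, on the scale of the total cost, it applies directly to the algorithm and makes the rest of that analysis unnecessary.

For greedy $k$-means++, Grunau, \"Oz\"udo\u{g}ru, Rozho\v{n} and T\v{e}tek~\cite{GORT23} proved an upper bound of $\mathcal{O}(\ell^3\log^3k)$. With a much more elaborate instance, they also proved the stronger lower bound $\Omega(\ell^3\log^3k/\log^2(\ell\log k))$ for $\ell\le k^{0.1}$.

\section{Lower Bound for Greedy \texorpdfstring{$k$}{k}-means++}

The input $X\subset\RR^k$ consists of $m$ copies of each of the $k$ standard unit vectors, which we call \emph{vertices}, and one copy of $o=(1/k,\dots,1/k)$. Two vertices have squared distance $2$, and every vertex has squared distance $\delta=1-1/k$ from $o$. We set
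\[
  S=\frac{\delta\ell}{2}\sum_{u=2}^{k-1}\frac1u
  \qquad\text{and}\qquad m=\lceil S\rceil .
\]

\thmGreedy*
\begin{proof}
There are $k+1$ distinct locations, and the vertices form a solution of cost $\delta$. Thus $0<\OPT_k(X)\le\delta$. If $o$ becomes a center, then some vertex does not, and the cost is at least $m\delta\ge m\cdot\OPT_k(X)$.

Consider an iteration after the first in which $o$ is not yet a center. The centers are distinct vertices. Suppose that $u\ge2$ vertices are still free, so that the cost is $2mu+\delta$. Adding a free vertex leaves cost $2m(u-1)+\delta$, whereas adding $o$ leaves only $\delta mu<2m(u-1)$. Hence $o$ is chosen whenever it is a candidate. A single candidate differs from $o$ with probability $2mu/(2mu+\delta)$.

As long as $o$ is not chosen, $u$ runs through $k-1,\dots,2$ in iterations $2,\dots,k-1$. Since $\prod_j(1+x_j)\ge1+\sum_jx_j$ for nonnegative $x_j$,
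\[
  \Pr[o\text{ is never chosen}]
  \le\prod_{u=2}^{k-1}\Bigl(1+\frac{\delta}{2mu}\Bigr)^{-\ell}
  \le\frac{1}{1+S/m}.
\]
The expected ratio is therefore at least $m\cdot\frac{S}{m+S}\ge S/2$. For $k\ge4$ we have $\delta\ge\frac34$ and $\sum_{u=2}^{k-1}\frac1u\ge\ln\frac k2\ge\frac12\ln k$, so $S/2\ge\frac3{32}\ell\ln k$.
\end{proof}

\section{Analysis of Noisy \texorpdfstring{$k$}{k}-means++ Seeding}

We may fix a deterministic adversary, since a randomized one is a mixture of these. Let $\calF_t=(c_1,\dots,c_t)$ be the sequence of the first $t$ centers, let $T_t$ be the set of these centers, and let $\Phi_t=\Phi(X,T_t)$. Points of cost zero are never drawn. So if $X$ has at most $k$ distinct locations, the algorithm reaches cost zero and there is nothing to prove. We assume otherwise, so that $\Phi_t>0$ for all $t\le k$. Summing the noise condition over a set $A\subseteq X$ gives, for $1\le t<k$,
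\begin{equation}\label{eq:hit}
  \alpha\,\frac{\Phi(A,T_t)}{\Phi_t}\le\Pr[c_{t+1}\in A\mid\calF_t]\le\beta\,\frac{\Phi(A,T_t)}{\Phi_t}.
\end{equation}

Fix an optimal partition of $X$ into $k$ \emph{clusters}. Then $\OPT_k(X)$ is the sum of $\OPT_1(A)$ over the clusters $A$. The \emph{cost} of $A$ after iteration $t$ is $\Phi(A,T_t)$, and it never increases with $t$. A cluster is \emph{covered} once a center has been drawn from it. Let $H_t$ and $U_t$ be the unions of the covered and of the uncovered clusters after iteration $t$.

We begin with the standard bound for the covered clusters~\cite{AV07,BERS20}, and include its proof for completeness.

\begin{lemma}\label{lem:covered}
For $1\le t\le k$ we have $\E[\Phi(H_t,T_t)]\le8\rho\cdot\OPT_k(X)$.
\end{lemma}
\begin{proof}
Let $A$ be a cluster with mean $\mu$. Summing the identity $\Phi(A,x)=\OPT_1(A)+|A|\cdot\|x-\mu\|^2$ over $x\in A$ gives
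\[
  \frac1{|A|}\sum_{x\in A}\Phi(A,x)=2\,\OPT_1(A).
\]
Condition on $A$ being first hit in iteration $s$, and on $\calF_{s-1}$. Then $c_s$ equals $x\in A$ with probability $q_x/q(A)\le\rho\,p_x/p(A)$. We claim that the expected cost of $A$ after this iteration is at most $8\rho\,\OPT_1(A)$. For $s=1$ we have $p_x/p(A)=1/|A|$, and the claim follows from the display.

For $s>1$, let $C=T_{s-1}$. Averaging $\Phi(x,C)\le2\Phi(y,C)+2\|x-y\|^2$ over $y\in A$ gives $\Phi(x,C)\le\frac2{|A|}(\Phi(A,C)+\Phi(A,x))$. As $(a+b)\min\{a,b\}\le2ab$ for $a,b\ge0$, the expected cost is at most
\[
  \rho\sum_{x\in A}\frac{\Phi(x,C)}{\Phi(A,C)}\min\{\Phi(A,C),\Phi(A,x)\}
  \le\frac{4\rho}{|A|}\sum_{x\in A}\Phi(A,x)=8\rho\,\OPT_1(A).
\]
Later centers do not increase the cost of $A$. Averaging over $s\le t$ and $\calF_{s-1}$, we see that $A$ contributes at most $8\rho\,\OPT_1(A)$ to $\E[\Phi(H_t,T_t)]$. Summing over the clusters proves the lemma.
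\end{proof}

Let $M$ be the largest final cost of a cluster that is still uncovered after iteration $k$, with $M=0$ if there is none. The following lemma is all that we need about uncovered clusters. We prove it right after the theorem.

\begin{lemma}\label{lem:max}
For $1\le t\le k$ we have $\displaystyle\E[M\mid\calF_t]\le\frac{1+\ln k}{\alpha(k-t+1)}\cdot\Phi_t$.
\end{lemma}

\thmNoisy*
\begin{proof}
For $2\le t\le k$, call iteration $t$ \emph{wasted} if $c_t\in H_{t-1}$, and let $W_t$ be the indicator of this event. By $\Phi_t\le\Phi_{t-1}$, the upper bound in~\eqref{eq:hit}, and Lemma~\ref{lem:covered},
\begin{equation}\label{eq:waste}
  \E[W_t\Phi_t]\le\E[W_t\Phi_{t-1}]\le\beta\,\E[\Phi(H_{t-1},T_{t-1})]\le8\beta\rho\cdot\OPT_k(X).
\end{equation}
There are $k$ clusters and $k$ iterations, so exactly $\sum_{t=2}^kW_t$ clusters remain uncovered. Each of them costs at most $M$. Since $\calF_t$ determines $W_t$, Lemma~\ref{lem:max} and~\eqref{eq:waste} give
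\[
  \E[\Phi(U_k,T_k)]
  \le\sum_{t=2}^k\E[W_tM]
  \le\frac{1+\ln k}{\alpha}\sum_{t=2}^k\frac{\E[W_t\Phi_t]}{k-t+1}
  \le8\rho^2(1+\ln k)^2\cdot\OPT_k(X).
\]
By Lemma~\ref{lem:covered}, the covered clusters add at most $8\rho\cdot\OPT_k(X)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
Condition on $\calF_t$, let $n=k-t+1$, and fix $y\in[0,1]$. Call a cluster \emph{bad} as long as it is uncovered and costs more than $y\Phi_t$. A cluster that is not bad never becomes bad later. The total cost stays at most $\Phi_t$, so by~\eqref{eq:hit} each of the remaining $n-1$ iterations covers a given bad cluster with conditional probability at least $\alpha y$. A union bound over the clusters yields
\[
  \Pr[M>y\Phi_t\mid\calF_t]\le k(1-\alpha y)^{n-1}.
\]
Let $y_0=\ln k/(\alpha n)$. We always have $M\le\Phi_t$, which proves the lemma if $y_0\ge1$. Otherwise
\[
  \frac{\E[M\mid\calF_t]}{\Phi_t}
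  \le y_0+\int_{y_0}^1k(1-\alpha y)^{n-1}\,dy
  \le y_0+\frac{k\,e^{-\alpha y_0n}}{\alpha n}
  =\frac{1+\ln k}{\alpha n}.\qedhere
\]
\end{proof}

\subsection{Removing One Logarithm}\label{sec:log}

The proofs of both theorems are now complete. As a supplement, we show that replacing Lemma~\ref{lem:max} gives the optimal order in $k$, at the price of one more factor $\rho$. The comparison of heavy and light clusters comes from~\cite{GOR23}, and turning it into a supermartingale is Shah's idea~\cite{Shah26}. We put the \emph{cost} of the heavy clusters in the numerator instead of their number, so that one threshold suffices.

\begin{proposition}\label{prop:log}
Noisy $k$-means++ also satisfies $\E[\Phi(X,T_k)]\le32\rho^3(2+\ln k)\cdot\OPT_k(X)$.
\end{proposition}
\begin{proof}
Let $u_s$ be the number of uncovered clusters after iteration $s$. Let $\bar M=\Phi(U_k,T_k)/u_k$, with $\bar M=0$ if $u_k=0$. Then $\Phi(U_k,T_k)=\sum_{t=2}^kW_t\bar M$.

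Condition on a history $\calF_t$ with $W_t=1$. Then $u_t\ge k-t+1$, and we set $\theta=2\Phi_t/u_t$. Call an uncovered cluster \emph{light} if it currently costs at most $\theta$, and \emph{heavy} if it costs more than $\rho\theta$. After iteration $s\ge t$, let $L_s$ be the number of light clusters, let $B_s$ be the total cost of the heavy ones, and let $Z_s=B_s/(L_s+1)$. Markov's inequality gives $L_t\ge u_t/2$, so $Z_t\le\theta$.

Let $\pi=\beta\theta/\Phi_s$. By~\eqref{eq:hit}, iteration $s+1$ hits each light cluster with probability at most $\pi$ and each heavy cluster with probability at least $\pi$. Falling costs can only decrease $Z$. Covering one of the $L_s$ light clusters increases it by at most $Z_s/L_s$, which contributes at most $\pi Z_s$ in expectation. Covering a heavy cluster of cost $a$ decreases it by at least $a/(L_s+1)$, and these decreases add up to at least $\pi Z_s$ in expectation. Hence $\E[Z_{s+1}\mid\calF_s]\le Z_s$, and so $\E[Z_k\mid\calF_t]\le\theta$.

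If $B_k>0$, then $u_k\ge L_k+1$. Thus $\bar M\le\rho\theta+Z_k$ in all cases, and
\[
  \E[\bar M\mid\calF_t]\le(\rho+1)\theta\le\frac{4\rho\,\Phi_t}{k-t+1}.
\]
Summing over $t$ with~\eqref{eq:waste} gives $\E[\Phi(U_k,T_k)]\le32\beta\rho^2(1+\ln k)\cdot\OPT_k(X)$. Now use $\beta\le\rho$ and add the bound of Lemma~\ref{lem:covered}.
\end{proof}

\subsection{Applications}

In the \emph{moderately greedy} algorithm of~\cite{BERS20}, each iteration after the first is an ordinary $D^2$-sampling step with probability $\gamma\in(0,1]$, and a greedy step with $\ell$ candidates otherwise. A point can only be chosen if it is sampled, so $\gamma p_x\le q_x\le\ell p_x$. This is noisy $k$-means++ with $\rho=\ell/\gamma$. For constant $\gamma$, Theorem~\ref{thm:noisy} gives the ratio $\mathcal{O}(\ell^2\log^2k)$ and Proposition~\ref{prop:log} gives $\mathcal{O}(\ell^3\log k)$. The bound in~\cite{BERS20} was $\mathcal{O}(\ell^3\log^2k)$ for large $k$.

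\section{Conclusions and Open Problems}

Both theorems of~\cite{BERS20} follow from short direct calculations. For noisy $k$-means++, our two bounds together give the ratio $\mathcal{O}(\rho^2\min\{\rho,\log k\}\log k)$ for $k\ge2$.

The exponent of $\rho$ in Theorem~\ref{thm:noisy} cannot be lowered, even for $k=2$. Fix $\eps_1\in(0,1)$ and any $\eps_2\ge0$. On the real line, place $n$ points at $0$, one point at $1$ and one point at $1+D$, so that $\OPT_2(X)\le1$. The adversary makes $1$ the first center with probability $\beta/(n+2)$. In that case it places the second center at $0$ with probability $\beta n/(n+D^2)$, which leaves cost $D^2$. For large $n$ and $D\gg n$, the remaining probabilities need only be scaled by a factor in $[\alpha,1]$, so these choices are allowed. The resulting contribution to the expected cost tends to $\beta^2=\alpha^2\rho^2$ as first $D$ and then $n$ tends to infinity.

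We do not know whether the two optimal orders can be attained at once, that is, whether noisy $k$-means++ is an $\mathcal{O}(\rho^2\log k)$-approximation in expectation.

\end{document}
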